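\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\G{\mathbb{G}}
\def\E{\mathbb{E}}
\def\LL{\mathcal{L}}
\def\X{\mathcal{X}}
\def\HS{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Uniqueness and exponential mixing of the periodic states of quasi-1D Coulomb systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jellium in an infinite tube of bounded cross-section breaks translation symmetry.
Aizenman, Jansen and Jung (2010) showed that subsequential limits of its Gibbs measures
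carry a phase $\theta$, and conjectured that each $\theta$ corresponds to a single ergodic state.
We prove this conjecture at all temperatures, densities and widths.
The convergence is exponentially fast in total variation, and the limit is exponentially mixing.
Moreover, every infinite-volume Gibbs state whose density matches the background is a mixture
of these $\theta$-states. For Lipschitz or periodic cross-sections the states are analytic in
temperature and density, and outside a discrete set of widths the full symmetry breaking is seen
in the one-particle density. Laughlin's state is shown to cluster exponentially at every filling
$1/p$ on cylinders of every radius. The proofs rest on a positive Hilbert--Schmidt transfer operator.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the equilibrium states of classical jellium in a tube $\R\times\D$ with
compact cross-section. Particles of charge $-q$ move in a uniform neutralizing background,
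and their electric field is confined to the tube. Let $\lambda$ be the length of tube which holds
one particle on average. Aizenman, Jansen and Jung \cite{AJJ} proved that the finite-volume Gibbs
measures converge along subsequences, and that limits are mutually singular if the walls are at
different positions modulo $\lambda$. They conjectured that each position $\theta$ yields just one limit,
which is invariant and ergodic under the shift by $\lambda$. They also expected that the rotations
of a cylinder are unbroken, and asked whether the one-particle density detects the broken translations.

Our main result proves the conjecture, with exponential rates, under the hypotheses of \cite{AJJ}.
It also shows that no other boundary condition produces a new neutral state: the extremal neutral
Gibbs states form exactly one circle. Rotation invariance follows. We answer the question on the
density positively outside a discrete set of widths. We do not determine whether that set is empty.

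On the line, symmetry breaking goes back to \cite{K,BL,AM}; see \cite{AGL} for the general mechanism
and \cite{Lew} for a review. Kunz \cite{K} obtained the thermodynamic limit from a transfer operator.
He used analyticity to show that the density is non-constant outside a countable set of temperatures.
In that setting the electric field is a Markov process \cite{Len}. In a tube it is not.

On the two-dimensional cylinder, uniqueness was known when the plasma parameter $\beta q^2/2\pi$
is an even integer $2p$. The Gibbs weight is then the squared modulus of Laughlin's function at
filling $1/p$. The case $p=1$ is solvable \cite{CFS}. For general $p$ and thin cylinders,
Jansen, Lieb and Seiler \cite{JLS} proved uniqueness and exponential clustering, and showed that
the density has least period $\lambda$. Schraven and Warzel \cite{SW} extended the thin-cylinder
clustering to a larger class of wave functions. The work closest to ours is by Jansen \cite{J},
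who proved uniqueness and clustering, without a rate, for all $p$ and all radii. She left open
whether the correlation length is finite, whether there is a phase transition in the radius,
and whether the density has least period $\lambda$. These papers all use the polynomial structure
of the wave function.

Among other related results, \cite{HJJ} proves a large deviation principle for the quantum
system in a tube, and \cite{BoL} proves uniqueness and exponential decay in the full plane for plasma
parameter at most $2$. Spectral gaps for Laughlin parent Hamiltonians at particular fillings have
recently been announced, see \cite{O}. Where available on the cylinder, a gap offers another route
to clustering. No gap of this kind is used here.

Our approach is to restore the Markov property by enlarging the state space. The non-Markovian part of
the potential is a sum of decaying exponentials. Following Kac \cite{Kac}, such a potential can be
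generated by an Ornstein--Uhlenbeck field. For repulsive forces the usual coupling is imaginary
\cite{EL}, and positivity is lost. We couple each cell of the tube to the field at two places,
in such a way that a \emph{real} coupling gives the correct interaction between all non-adjacent cells.
The price is a local error, quadratic in the occupation numbers. It is absorbed by the cubic energy cost
of charge accumulation, which was already exploited in \cite{AJJ}. We also borrow from \cite{AJJ} the use
of Jensen's inequality over the cross-section, and from \cite{K} the idea of continuing the density
analytically from a strongly coupled regime.

Section~\ref{sec:model} describes the model. Section~\ref{sec:results} states the results, together with
Theorem~\ref{thm:transfer} on the transfer operator. Section~\ref{sec:cond} deduces convergence and
mixing from that theorem, which is then proved in Section~\ref{sec:transfer}.
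Sections~\ref{sec:gibbs}--\ref{sec:laughlin} treat the classification of Gibbs states, analyticity,
the density and Laughlin's state. Section~\ref{sec:discussion} lists what remains open.

\section{Jellium in a tube}\label{sec:model}

\subsection{The potential function}

Let $\D$ be compact, of dimension $d-1\ge1$ and volume $W$. We equip it with a periodic or Neumann
Laplacian which has compact resolvent and whose kernel consists of the constants.
Let $\varphi_m$, $m\ge1$, be the remaining real orthonormal eigenfunctions, with
$-\Delta_\D\varphi_m=\kappa_m^2\varphi_m$ and $0<\kappa_1\le\kappa_2\le\cdots$.
The Coulomb potential between $(x,y)$ and $(x',y')$ is $-|x-x'|/(2W)+V_2(|x-x'|;y,y')$, where
\be\label{V2}
V_2(x;y,y')=\sum_{m\ge1}\frac{e^{-\kappa_mx}}{2\kappa_m}\,\varphi_m(y)\varphi_m(y'),\qquad x>0 .
\ee
Throughout we make two assumptions, both contained in those of \cite{AJJ}:
\begin{itemize}
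\item[(A1)] $V_2$ is bounded below.
\item[(A2)] $\sup_yV_2(\delta;y,y)<\infty$ for every $\delta>0$.
\end{itemize}
From (A2), by the Cauchy--Schwarz inequality and integration over $y$, we get for every $\delta>0$
and $x\ge\delta$
\be\label{basic}
|V_2(x;y,y')|\le C_\delta e^{-\kappa_1x},\qquad \int_\D V_2(x;y,y')\,dy=0,\qquad
\sum_me^{-\delta\kappa_m}<\infty .
\ee
Only when varying the density or the width do we need a condition on the heat kernel $p_t$ of $\D$:
\begin{itemize}
\item[(H)] $0\le p_t(y,y')\le Cp_{4t}(y,y')$ for $0<t\le1$ and all $y,y'$.
\end{itemize}
For flat tori and boxes this is immediate from the method of images. It follows from the parabolic
Harnack inequality for closed manifolds \cite{LY} and for bounded Lipschitz domains with Neumann
conditions \cite{GS}.

\subsection{Gibbs states}

Let $\rho$ be the background density and $\lambda=(\rho W)^{-1}$. A \emph{configuration} is a pair
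$(\omega,K)$. Here $\omega$ is a locally finite counting measure on $\R\times\D$, and the
\emph{particle-excess function} $K:\R\to\R$ satisfies
\be\label{cocycle}
K(x')-K(x)=(x'-x)/\lambda-\omega\bigl((x,x']\times\D\bigr),\qquad x<x' .
\ee
The additive constant in $K$ records the uniform field of charges at infinity, as in \cite{AM}.
The \emph{phase} of the configuration is $K(0)\bmod1$. The shift $T_u$ replaces $K$ by $K(\cdot+u)$
and moves the particles accordingly. We call a configuration \emph{neutral} if $K(x)=o(|x|)$,
that is, if $\omega$ has density $\rho$ in both halves of the tube.

For $I=(L_1,L_2]$ let
\be\label{energy}
U_I=\frac{q^2}{2W}\int_IK(x)^2\,dx+q^2\sum V_2(|x-x'|;y,y'),
\ee
where the sum is over pairs of particles at least one of which lies in $I\times\D$.
The Gibbs kernel $\Gamma_I$ keeps $K(L_1)$, $K(L_2)$ and the particles outside $I\times\D$.
It redistributes the particles inside with density proportional to $e^{-\beta U_I}$.
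By (A1) and \eqref{basic} it is well defined whenever $K$ grows at most polynomially.
A \emph{neutral Gibbs state} is a probability measure on neutral configurations which is
invariant under every $\Gamma_I$.

The \emph{free} boundary condition has $K(L_1)=K(L_2)=0$ and no particles outside. With
\[
L_1=(-n_1-\theta)\lambda,\qquad L_2=(n_2-\theta)\lambda,\qquad n_1,n_2\in\N,\quad\theta\in[0,1),
\]
it gives the finite-volume measure of \cite{AJJ}, which we denote by $\mu^\theta_{n_1,n_2}$.

\subsection{Cells and choice of units}\label{sec:cells}

In the proofs we measure $x$ in units of $\lambda$, shift the phase to $0$, and put
\[
b=\beta q^2,\qquad a=b\lambda/W .
\]
The $i$th \emph{cell} is $(i,i+1]\times\D$. Its particles, in local coordinates
$(s,y)\in(0,1]\times\D$, form a finite configuration $\sigma_i$ with $|\sigma_i|$ points.
The space $\X$ of such configurations carries the measure $d\sigma=\sum_n dz_1\cdots dz_n/n!$.
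Its total mass is $e^W$, and the empty configuration has mass $1$.
The integers $K_i=K(i)$ obey $K_{i+1}=K_i+1-|\sigma_i|$.

The \emph{size} of a boundary condition for the block of cells $1,\dots,N$ is
\be\label{size}
M=1+|K_1|+|K_{N+1}|+\sum_{j\ge0}e^{-\lambda\kappa_1j}\bigl(|\sigma_{-j}|+|\sigma_{N+1+j}|\bigr),
\ee
and similarly for other blocks. The free boundary condition has size $1$.
Unless stated otherwise, $c$ and $C$ denote positive constants which depend on $b,\lambda,\D$
and may change from line to line.

\section{Statement of the main results}\label{sec:results}

\subsection{The $\theta$-states}

We write $\|\cdot\|_I$ for the total variation norm of a measure restricted to the particles in
$I\times\D$ and the values of $K$ on $I$.

\begin{theorem}[Convergence and mixing]\label{thm:main}
For all $\beta,\rho>0$ there are probability measures $\mu_\theta=T_{\theta\lambda}\mu_0$,
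$\theta\in[0,1)$, with the following properties.
\begin{enumerate}
\item For all $n_1,n_2$ and $L_1\le x_1<x_2\le L_2$,
\be\label{conv}
\|\mu^\theta_{n_1,n_2}-\mu_\theta\|_{(x_1,x_2]}\le C\bigl(e^{-c(x_1-L_1)}+e^{-c(L_2-x_2)}\bigr).
\ee
\item $\mu_\theta$ is invariant under $T_\lambda$ and under all isometries of $\D$.
\item Under $\mu_\theta$, the joint law of the restrictions of $(\omega,K)$ to $(-\infty,x]$ and to
$(x+r,\infty)$ is within $Ce^{-cr}$, in total variation, of the product of their laws.
In particular $\mu_\theta$ is ergodic under every $T_{n\lambda}$, $n\ge1$.
\item The phase is $\mu_\theta$-almost surely $\theta$, and $K$ is almost surely given by a function
of $\omega$ which does not depend on $\theta$. The point processes $\mu_\theta$ are thus mutually singular.
\end{enumerate}
\end{theorem}

Part 4 is due to \cite{AJJ}; we include its short derivation. The next theorem removes the restriction
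to free boundary conditions.

\begin{theorem}[Classification]\label{thm:gibbs}
For all $\beta,\rho>0$, the neutral Gibbs states are exactly the measures $\int\mu_\theta\,\nu(d\theta)$,
with $\nu$ a probability measure on $[0,1)$.
\end{theorem}

No invariance or moment condition is assumed. Neutrality cannot be dropped, since the empty
configuration with $K(x)=x/\lambda$ is invariant under every $\Gamma_I$.

\subsection{Analyticity and correlation functions}

\begin{theorem}[Analyticity]\label{thm:analytic}
The free energy per particle is real analytic in $\beta\in(0,\infty)$. So is $\mu_0(F)$, for every
function $F$ of finitely many $(K_i,\sigma_i)$ which is bounded by a polynomial in the $|K_i|$ and $|\sigma_i|$.
Under {\rm(H)} these quantities are jointly real analytic in $(\beta,\rho)\in(0,\infty)^2$.
\end{theorem}

Let $\rho_n$ be the $n$-point correlation function of $\mu_\theta$. We say that it has
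\emph{least period $\lambda$} if it is invariant under $T_u$ precisely for $u\in\lambda\Z$.

\begin{theorem}[Periodicity of the correlation functions]\label{thm:density}\mbox{}
\begin{enumerate}
\item Assume {\rm(H)} and fix $\beta$. In each interval $0<\rho\le\rho_{\max}$, the one-particle density
$\rho_1$ has least period $\lambda$ for all but finitely many $\rho$.
Likewise, for fixed $\beta,\rho$ and dilated cross-sections $t\D$, there are only finitely many
exceptions in each interval $0<t\le t_{\max}$.
\item For all $\beta,\rho>0$, without {\rm(H)}, all but finitely many of the $\rho_n$ have least period $\lambda$.
\end{enumerate}
\end{theorem}

On the cylinder of circumference $2\pi/\gamma$, with $z=x+iy$, Laughlin's function and the
lowest Landau level orbitals are
\[
\Psi_N=\prod_{j<k}(e^{\gamma z_k}-e^{\gamma z_j})^p\,e^{-\sum_jx_j^2/2},\qquad
\chi_k(z)=\Bigl(\frac{\gamma}{2\pi^{3/2}}\Bigr)^{1/2}e^{ik\gamma y-(x-k\gamma)^2/2}.
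\]
A \emph{local observable} $A$ is a polynomial in the creation and annihilation operators $c_k^*,c_k$ of
the orbitals. Let $A_n$ be its translate by $pn$ orbitals. The bulk state of \cite{JLS,J} is
$\langle A\rangle=\lim_N\ip{\Psi_N}{A_{\lfloor N/2\rfloor}\Psi_N}/\|\Psi_N\|^2$.

\begin{corollary}[Laughlin's state]\label{cor:laughlin}
For every $p\in\N$ and $\gamma>0$ there is $c>0$ such that all local observables $A,B$ satisfy
\[
|\langle AB_n\rangle-\langle A\rangle\langle B\rangle|\le C_{A,B}\,e^{-c|n|},\qquad n\in\Z .
\]
\end{corollary}

\subsection{A transfer operator}

All of the above is derived from the following representation.

\begin{theorem}[Transfer operator]\label{thm:transfer}
Let $\G$ be the standard Gaussian product measure on $\R^\N$. Let $S=\Z\times\X\times\R^\N$,
with points $\xi=(k,\sigma,\eta)$, carry the product of counting measure, $d\sigma$ and $\G$.
There is a nonnegative Hilbert--Schmidt kernel $\LL(\xi,\xi')$ on $S$, vanishing unless
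$k'=k+1-|\sigma|$, with these properties.
\begin{enumerate}
\item There are $\tau>0$ and almost everywhere positive $\psi,\psi^*\in L^2(S)$ with
$\LL\psi=\tau\psi$, $\LL^*\psi^*=\tau\psi^*$, $(\psi^*,\psi)=1$ and
\be\label{gap}
\|\tau^{-N}\LL^N-\Pi\|_{\HS}\le Ce^{-cN}\quad(N\ge1),\qquad \Pi(\xi,\xi')=\psi(\xi)\psi^*(\xi').
\ee
\item $\int_S\psi^*\psi\,e^{c(k^2+|\sigma|^3)}\,d\xi<\infty$.
\item For $N\ge2$ and any boundary condition of size at most $M$, the Gibbs distribution of
$(K_i,\sigma_i)_{i=1}^N$ is the marginal of a probability measure on $S^N$ with density proportional to
\be\label{path}
f_-(\xi_1)\LL(\xi_1,\xi_2)\cdots\LL(\xi_{N-1},\xi_N)f_+(\xi_N).
\ee
Here $f_\pm\ge0$ are nonzero elements of $L^2(S)$ with $\|f_-\|\le C_M(f_-,\psi)$ and
$\|f_+\|\le C_M(\psi^*,f_+)$, where $C_M$ does not depend on $N$.
\end{enumerate}
\end{theorem}

\section{Conditional proof of Theorem~\ref{thm:main}}\label{sec:cond}

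Assume Theorem~\ref{thm:transfer}. The densities
\be\label{chain}
\tau^{-(j-i)}\,\psi^*(\xi_i)\LL(\xi_i,\xi_{i+1})\cdots\LL(\xi_{j-1},\xi_j)\psi(\xi_j)
\ee
define a stationary Markov chain $(\xi_i)_{i\in\Z}$. We let $\mu_0$ be the law of the configuration
obtained by forgetting the $\eta_i$.

\begin{lemma}\label{lem:tv}
For a boundary condition of size at most $M$ on the cells $1,\dots,N$, the Gibbs distribution of the
cells $i,\dots,j$ is within $C_M(e^{-ci}+e^{-c(N-j)})$ of $\mu_0$ in total variation.
\end{lemma}

\begin{proof}
Normalize so that $(f_-,\psi)=(\psi^*,f_+)=1$, and integrate \eqref{path} over the other cells.
Up to a constant, the result is \eqref{chain} with $\psi^*$ and $\psi$ replaced by
$(\LL^*/\tau)^{i-1}f_-$ and $(\LL/\tau)^{N-j}f_+$. By \eqref{gap}, these differ from $\psi^*$ and $\psi$
in $L^2$ by at most $C_Me^{-ci}$ and $C_Me^{-c(N-j)}$.
With arbitrary $f,g$ at its two ends, the expression \eqref{chain} has $L^1$ norm
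$(|f|,(\LL/\tau)^{j-i}|g|)\le C\|f\|\|g\|$. Thus a multiple of the marginal satisfies the claimed bound.
Normalizing it at most doubles the error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By translation it suffices to take $\theta=0$. Part 1 is Lemma~\ref{lem:tv} with $M=1$.
Part 2 holds because the chain is stationary and the finite-volume measures are invariant under
isometries of $\D$.

By the Markov property, the distance between the joint law of $(\xi_i)_{i\le0}$ and $(\xi_i)_{i\ge N}$
and the product of their laws is
\[
\iint\psi^*(\xi)\,\bigl|\tau^{-N}\LL^N(\xi,\xi')-\Pi(\xi,\xi')\bigr|\,\psi(\xi')\,d\xi\,d\xi'\le Ce^{-cN}.
\]
This proves part 3.

The reflection $x\mapsto-x$, $K(x)\mapsto-K(-x)$ preserves $\mu^0_{n,n}$, and hence $\mu_0$.
The variable $\int_0^1K\,dx$ is integrable by Theorem~\ref{thm:transfer}(2), so by stationarity it has
mean zero. The ergodic theorem gives, almost surely for every $\mu_\theta$,
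\[
K(0)=-\lim_{r\to\infty}\frac1r\int_0^r\bigl(K(u)-K(0)\bigr)\,du .
\]
By \eqref{cocycle} the right side depends only on $\omega$, which proves part 4.
\end{proof}

We record a consequence. If $F$ and $F'$ depend on half-tubes at distance $r$, then part 3 and the
Cauchy--Schwarz inequality give
\be\label{cov}
|\Cov(F,F')|\le Ce^{-cr}\|F\|_4\|F'\|_4 .
\ee

\section{Construction of the transfer operator}\label{sec:transfer}

\subsection{A cubic bound for a single cell}

The integral of $K^2$ over a cell is
\[
h(k,\sigma)=\int_0^1\bigl(k+x-\#\{(s,y)\in\sigma:s\le x\}\bigr)^2dx .
\]
This can be small for a crowded cell, because the energy of the crowd is stored in other cells.
A telescoping term moves it back.

\begin{lemma}\label{lem:cubic}
Let $k'=k+1-|\sigma|$ and $\tilde h(k,\sigma)=h(k,\sigma)+(k^3-k'^3)/6$. Then
$\tilde h\ge c(k^2+|\sigma|^3)-C$ with absolute constants.
\end{lemma}

\begin{proof}
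If $|\sigma|=0$, then $h=(k'^3-k^3)/3$ and $\tilde h=h/2=(k^2+k+\frac13)/2$.
If $|\sigma|=1$, then $\tilde h=h\ge(|k|-1)_+^2$. If $|\sigma|\ge2$, then
\[
6\tilde h\ge(|\sigma|-1)(k^2+kk'+k'^2)\ge\tfrac12(|\sigma|-1)(k^2+k'^2),
\]
and $k^2+k'^2\ge(|\sigma|-1)^2/2$.
\end{proof}

Let $J_0(\sigma)$ be the sum of $V_2(\lambda|s-s'|;y,y')$ over the pairs in $\sigma$. For $r\ge1$ let
\[
J_r(\sigma,\sigma')=\sum_{(s,y)\in\sigma}\ \sum_{(s',y')\in\sigma'}V_2\bigl(\lambda(r+s'-s);y,y'\bigr).
\]
These are finite almost everywhere. By (A1) and \eqref{basic},
\be\label{Jbounds}
J_0\ge-C|\sigma|^2,\qquad J_1\ge-C|\sigma||\sigma'|,\qquad
|J_r|\le Ce^{-\lambda\kappa_1(r-1)}|\sigma||\sigma'|\quad(r\ge2).
\ee
For the block $1,\dots,N$, the quantity $\beta U_I$ equals
\be\label{H}
H=\sum_{i=1}^N\Bigl[\frac a2\tilde h(K_i,\sigma_i)+bJ_0(\sigma_i)\Bigr]
+b\sum_{\substack{i<j\\ \{i,j\}\cap[1,N]\ne\emptyset}}J_{j-i}(\sigma_i,\sigma_j)
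\ee
up to a constant fixed by the boundary condition. This constant is zero for the free one.
The Gibbs distribution is proportional to $e^{-H}\prod_id\sigma_i$, restricted to the prescribed
number of particles.

\subsection{A real Gaussian field}

Let $R$ be the diagonal operator on $\ell^2(\N)$ with entries $e^{-\lambda\kappa_m}$, so that $\|R\|<1$. Put
\[
u_m(\sigma)=b\sum_{(s,y)\in\sigma}\frac{e^{-\lambda\kappa_m(3/2-s)}}{\sqrt{2\kappa_m}}\varphi_m(y),\qquad
w_m(\sigma)=\sum_{(s,y)\in\sigma}\frac{e^{-\lambda\kappa_m(1/2+s)}}{\sqrt{2\kappa_m}}\varphi_m(y).
\]
By (A2), the vectors $u(\sigma)$ and $w(\sigma)$ have $\ell^2$ norm at most $C|\sigma|$. By \eqref{V2},
\be\label{Jr}
bJ_r(\sigma,\sigma')=\ip{u(\sigma)}{R^{r-2}w(\sigma')},\qquad r\ge2 .
\ee
Define $A=(1-R^4)^{-1}(w+R^2u)$ and $B=-(1-R^4)^{-1}(u+R^2w)$. Then
\be\label{AB}
R^2A+B=-u,\qquad A+R^2B=w,\qquad \|A(\sigma)\|+\|B(\sigma)\|\le C|\sigma| .
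\ee

Let $P_t$ be the Ornstein--Uhlenbeck semigroup on $L^2(\G)$ whose $m$th coordinate relaxes at rate $\kappa_m$.
Let $(\eta_i)_{i\in\Z}$ be the stationary reversible Markov chain with transition operator $P_\lambda$.
For $v,v'\in\ell^2$ the variables $\ip{\eta_i}v$ and $\ip{\eta_j}{v'}$ are centered and jointly Gaussian,
with covariance $\ip v{R^{|i-j|}v'}$. For fixed cell configurations set
\[
X_i=\ip{\eta_{i-1}}{A(\sigma_i)}+\ip{\eta_{i+1}}{B(\sigma_i)} .
\]
For $r\ge2$, equations \eqref{Jr} and \eqref{AB} give
\be\label{key}
\Cov(X_i,X_{i+r})=\ip{(R^2A+B)(\sigma_i)}{R^{r-2}(A+R^2B)(\sigma_{i+r})}=-bJ_r(\sigma_i,\sigma_{i+r}).
\ee
Hence $\E\exp\sum_iX_i$ contains the exact Boltzmann factor of all non-adjacent cells.
We compensate for its remaining factors by defining
\begin{align*}
E_0(k,\sigma_1)&=\tfrac a2\tilde h(k,\sigma_1)+bJ_0(\sigma_1)+\tfrac12\Var X_1,\\
E_1(\sigma_1,\sigma_2)&=bJ_1(\sigma_1,\sigma_2)+\Cov(X_1,X_2).
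\end{align*}
Lemma~\ref{lem:cubic}, \eqref{Jbounds} and \eqref{AB} imply
\be\label{Ebounds}
E_0(k,\sigma)\ge c(k^2+|\sigma|^3)-C,\qquad E_1(\sigma,\sigma')\ge-C|\sigma||\sigma'| .
\ee

We use three standard properties of $P_t$.
\begin{itemize}
\item It is diagonal in the Hermite basis. For $\re t>0$, by \eqref{basic},
$\|P_t\|_\HS^2=\prod_m(1-e^{-2\kappa_m\re t})^{-1}<\infty$.
\item For $t>0$ its kernel $P_t(\eta,\eta')$ is positive $\G\otimes\G$-almost everywhere.
Indeed, it is the density of a product measure whose factors are equivalent to those of $\G\otimes\G$.
By Kakutani's dichotomy \cite{Kak} the two products are equivalent.
\item For $t>0$ it is a contraction from $L^2(\G)$ to $L^{1+\exp(2t\kappa_1)}(\G)$.
This is Nelson's hypercontractivity theorem \cite{N}.
\end{itemize}
We now define
\begin{multline}\label{L}
\LL(\xi,\xi')=1_{\{k'=k+1-|\sigma|\}}\,e^{-\frac12E_0(k,\sigma)-E_1(\sigma,\sigma')-\frac12E_0(k',\sigma')}\\
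\times e^{\ip\eta{A(\sigma')}}P_\lambda(\eta,\eta')\,e^{\ip{\eta'}{B(\sigma)}} .
\end{multline}
For fixed $k,\sigma,k',\sigma'$ this is the kernel of an operator $\LL_{k\sigma,k'\sigma'}$ on $L^2(\G)$.

\begin{lemma}\label{lem:HS}
$\|\LL_{k\sigma,k'\sigma'}\|_\HS\le C\exp\bigl(-c(k^2+|\sigma|^3+k'^2+|\sigma'|^3)\bigr)$.
In particular $\LL$ is Hilbert--Schmidt.
\end{lemma}

\begin{proof}
Take $\delta=\lambda/3$ and write
\be\label{factor}
e^{\ip\cdot v}P_\lambda e^{\ip\cdot{v'}}
=\bigl(e^{\ip\cdot v}P_\delta\bigr)\,P_{\lambda-2\delta}\,\bigl(P_\delta e^{\ip\cdot{v'}}\bigr).
\ee
For finite $r$ the $L^r(\G)$ norm of $e^{\ip\cdot v}$ is $e^{r\|v\|^2/2}$. By hypercontractivity and
H\"older's inequality, the first factor in \eqref{factor} therefore has operator norm at most
$e^{C\|v\|^2}$. By duality the last has norm at most $e^{C\|v'\|^2}$. The middle factor is Hilbert--Schmidt.
With $v=A(\sigma')$ and $v'=B(\sigma)$, the Hilbert--Schmidt norm of \eqref{factor} is thus at most
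$Ce^{C|\sigma|^2+C|\sigma'|^2}$. The cubic terms in \eqref{Ebounds} absorb both this factor and $e^{-E_1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}

\paragraph{The spectral gap.}
We use Jentzsch's theorem in the following form \cite[Theorem V.6.6]{S}. Suppose a compact operator on
$L^2$ of a $\sigma$-finite space has a nonnegative kernel, and that this kernel does not vanish almost
everywhere on $Y\times Y^c$ whenever $Y$ and $Y^c$ have positive measure. Then its spectral radius is
positive, and is an eigenvalue with an almost everywhere positive eigenfunction.

Every occupation number has positive measure in $\X$. So for $N\ge2$ the kernel $\LL^N(\xi,\xi')$ is
positive almost everywhere on $\{k'\le k+N-|\sigma|\}$. These sets increase to $S\times S$.
If $\LL$ vanished on $Y\times Y^c$, so would all its powers. Hence the theorem applies to $\LL$ and
$\LL^*$. It yields the spectral radius $\tau$ and the functions $\psi,\psi^*$, which we normalize by
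$(\psi^*,\psi)=1$.

Suppose $\LL f=\zeta f$ with $|\zeta|=\tau$ and $f\ne0$. Then $\LL^N|f|\ge|\LL^Nf|=\tau^N|f|$,
and pairing with $\psi^*$ shows that equality holds. Thus, for almost every $\xi$ and all $N$,
the function $f$ has constant argument on the set where $\LL^N(\xi,\cdot)>0$.
It follows that $f$ is a multiple of $|f|$ and that $\zeta=\tau$.
If $f-(\psi^*,f)\psi$ were nonzero, it too would have constant argument. This is impossible, since it is
orthogonal to $\psi^*$. There is no Jordan block, because pairing $(\LL-\tau)g=\psi$ with $\psi^*$ gives $0=1$.

Consequently the compact operator $\LL/\tau-\Pi$ has spectral radius less than $1$.
It is Hilbert--Schmidt and its $N$th power is $\tau^{-N}\LL^N-\Pi$. This gives \eqref{gap}.

\paragraph{The moment bound.}
Lemma~\ref{lem:HS} and $\psi=\LL\psi/\tau$ give
$\|\psi(k,\sigma,\cdot)\|_{L^2(\G)}\le Ce^{-c(k^2+|\sigma|^3)}$.
Part 2 follows by the Cauchy--Schwarz inequality.

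\paragraph{Boundary conditions.}
Put
\[
v_-=-\sum_{j\ge0}R^ju(\sigma_{-j}),\qquad v_+=\sum_{j\ge0}R^jw(\sigma_{N+1+j}),
\]
and $X_-=\ip{\eta_1}{v_-}$, $X_+=\ip{\eta_N}{v_+}$. Then $\|v_\pm\|\le CM$. As in \eqref{key},
\begin{align*}
\Cov(X_-,X_i)&=-b\sum_{j\le0}J_{i-j}(\sigma_j,\sigma_i)&&(2\le i\le N),\\
\Cov(X_i,X_+)&=-b\sum_{j>N}J_{j-i}(\sigma_i,\sigma_j)&&(1\le i\le N-1).
\end{align*}
The two missing cases are compensated by
\begin{align*}
E_-(\sigma_1)&=b\sum_{j\le0}J_{1-j}(\sigma_j,\sigma_1)+\Cov(X_-,X_1),\\
E_+(\sigma_N)&=b\sum_{j>N}J_{j-N}(\sigma_N,\sigma_j)+\Cov(X_N,X_+).
\end{align*}
These satisfy $E_\pm(\sigma)\ge-CM|\sigma|$ and $E_\pm(\emptyset)=0$. Define
\begin{align*}
f_-(\xi)&=1_{\{k=K_1\}}\,e^{-\frac12E_0(k,\sigma)-E_-(\sigma)+\ip\eta{v_-}}
\bigl(P_\lambda e^{\ip\cdot{A(\sigma)}}\bigr)(\eta),\\
f_+(\xi)&=1_{\{k+1-|\sigma|=K_{N+1}\}}\,e^{-\frac12E_0(k,\sigma)-E_+(\sigma)+\ip\eta{v_+}}
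\bigl(P_\lambda e^{\ip\cdot{B(\sigma)}}\bigr)(\eta).
\end{align*}
The indicators in \eqref{path} enforce the recursion for the $K_i$ and their boundary values.
When these hold, the Markov property and reversibility show that the integral of \eqref{path} over
$\eta_1,\dots,\eta_N$ is
\[
\exp\Bigl(-E_-(\sigma_1)-\sum_{i=1}^NE_0(K_i,\sigma_i)-\sum_{i=1}^{N-1}E_1(\sigma_i,\sigma_{i+1})-E_+(\sigma_N)\Bigr)\,\E e^X,
\]
where $X=X_-+X_1+\dots+X_N+X_+$. Expanding $\E e^X=e^{\Var X/2}$ turns this into
$e^{-H}e^{\Var(X_-+X_+)/2}$. The second factor depends only on $N$ and the boundary condition.
So the marginal of \eqref{path} is the Gibbs distribution.

By \eqref{AB} and \eqref{Ebounds}, the $L^2(\G)$ norm of $f_\pm(k,\sigma,\cdot)$ is at most
$C\exp(CM^2-c|\sigma|^3)$. For each $\sigma$ only one $k$ contributes, so $\|f_\pm\|\le Ce^{CM^2}$.
Keeping only $\sigma=\emptyset$ and using the Cauchy--Schwarz inequality, we get
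\[
(f_-,\psi)\ge e^{-\frac12E_0(K_1,\emptyset)}\,e^{-\frac12\|v_-\|^2}
\Bigl(\int\sqrt{\psi(K_1,\emptyset,\eta)}\,d\G(\eta)\Bigr)^2 .
\]
Since $|K_1|\le M$, this is at least a positive constant depending on $M$. The same argument,
with $k=K_{N+1}-1$, bounds $(\psi^*,f_+)$ below. This proves Theorem~\ref{thm:transfer},
and with it Theorem~\ref{thm:main}. \qed

\section{Classification of the neutral Gibbs states}\label{sec:gibbs}

Neutrality only says that the boundary condition on $(-n,n]$ has size $o(n)$.
To use Lemma~\ref{lem:tv} we must improve this to $O(1)$ along a subsequence.

\begin{lemma}[Energy estimate]\label{lem:energy}
For a boundary condition of size $M\le N$ on the cells $1,\dots,N$, the Gibbs expectation of
$\exp(c\sum_{i=1}^NK_i^2)$ is at most $\exp(C(N+M^3))$.
\end{lemma}

\begin{proof}
By \eqref{Jbounds}, the $J$ terms in \eqref{H} sum to at least $-C\sum_{i=1}^N|\sigma_i|^2-CM^2$.
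By Lemma~\ref{lem:cubic}, $H\ge c\sum_iK_i^2-C(N+M^2)$. Hence the integral of $\exp(-H+c\sum_iK_i^2)$
is at most $e^{C(N+M^2)}$.

It remains to bound the partition function below. Since $|K_1|+|K_{N+1}|\le N$, we can prescribe
occupation numbers in $\{0,1,2\}$ for which $K_i$ moves to $0$ in unit steps, stays there,
and then moves to $K_{N+1}$ in unit steps. These configurations have measure at least $e^{-CN}$.
On them $\sum_i\tilde h\le C\sum_i(1+K_i^2)\le C(N+M^3)$. By \eqref{basic}, the $J$ terms average to zero
over the $y$-coordinates of the particles in the block. Jensen's inequality gives
$\int e^{-H}\ge e^{-C(N+M^3)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
Let $F$ denote a bounded function of finitely many $(K_i,\sigma_i)$.

\medskip\noindent\textbf{The $\theta$-states are Gibbs states.}
The measure $\mu_0$ is neutral by Theorem~\ref{thm:transfer}(2) and the Borel--Cantelli lemma.
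Fix $I$. For large $n$ we have $\mu^0_{2n,2n}(F)=\mu^0_{2n,2n}(\Gamma_IF)$.
Let $\Gamma_I^nF$ be $\Gamma_IF$ computed without the particles outside $(-n,n]\times\D$.
Under $\mu^0_{2n,2n}$ there are $4n$ particles, so $\Gamma_IF-\Gamma^n_IF=O(n^2e^{-cn})$ uniformly.
By \eqref{conv} it follows that $\mu_0(F)=\mu_0(\Gamma_I^nF)+o(1)$.
Since $\Gamma_I^nF\to\Gamma_IF$ at every neutral configuration, $\mu_0(F)=\mu_0(\Gamma_IF)$.
Shifts and mixtures of Gibbs states are again Gibbs states.

\medskip\noindent\textbf{Reduction to a fixed phase.}
Let $\mu$ be a neutral Gibbs state. Every $\Gamma_I$ preserves the phase. Hence almost all conditional
measures of $\mu$ given the phase are invariant under the countably many kernels $\Gamma_{(-n,n]}$.
By consistency of the kernels they are invariant under all $\Gamma_I$.
After a shift, it suffices to show that $\mu=\mu_0$ when the phase is almost surely $0$.

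\medskip\noindent\textbf{Boundary conditions of bounded size.}
Let $M_n$ be the size of the boundary condition which the random configuration induces on $(-n,n]$,
and let $Q_n=\sum_{i=-n}^{n-1}K_i^2$. Since $|\sigma_i|\le1+|K_i|+|K_{i+1}|$,
\be\label{Mn}
M_n^2\le C\sum_{j\ge0}e^{-cj}\bigl(1+K_{n+j}^2+K_{-n-j}^2\bigr).
\ee
Neutrality gives $M_n=o(n)$ and $Q_n=o(n^3)$. By Lemma~\ref{lem:energy} and Markov's inequality,
for a suitable $C$,
\[
\mu\bigl(Q_n>C(n+M_n^3),\ M_n\le2n\bigr)\le e^{-n}.
\]
So almost surely $Q_n\le C(n+M_n^3)$ for all large $n$. Fix a configuration with this property.

Sum \eqref{Mn} over $N\le n<2N$. The terms with $j\ge N$ contribute $o(1)$, by neutrality.
Thus for all large $N$,
\be\label{minM}
\min_{N\le n<2N}M_n^2\le C(1+Q_{3N}/N).
\ee
As $Q_n$ increases with $n$, we obtain $Q_N\le CN+C(Q_{3N}/N)^{3/2}$.
The numbers $\epsilon_N=Q_N/N^3$ tend to zero, so for large $N$
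\[
\epsilon_N\le CN^{-2}+C\epsilon_{3N}^{3/2}\le CN^{-2}+\tfrac12\epsilon_{3N}.
\]
Iteration gives $\epsilon_N\le2CN^{-2}$, that is, $Q_N=O(N)$. By \eqref{minM}, $\liminf_nM_n<\infty$.

\medskip\noindent\textbf{Conclusion.}
The sequence $\Gamma_{(-n,n]}F$ is a bounded reverse martingale under $\mu$. It therefore converges almost
surely, to a limit with mean $\mu(F)$. Along a subsequence with bounded $M_n$ it converges to $\mu_0(F)$,
by Lemma~\ref{lem:tv}. Hence $\mu(F)=\mu_0(F)$.
\end{proof}

\section{Analyticity}\label{sec:analytic}

The space $S$ does not depend on $(b,\lambda)$. The main point is to control the singularity of $V_2$
under complex dilations. Note that \eqref{V2} is holomorphic in $\re x>0$.

\begin{lemma}\label{lem:complex}
Assume {\rm(H)} and let $b_0,\lambda_0>0$. For $(b,\lambda)$ in a complex neighborhood of $(b_0,\lambda_0)$,
we have $\re\bigl[bV_2(\lambda x;y,y')\bigr]\ge-C$ for all $x>0$ and $y,y'\in\D$.
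\end{lemma}

\begin{proof}
We suppress $y,y'$. For $|\arg\zeta|<\pi/4$,
\[
V_2(\zeta)=\int_0^\infty\frac{e^{-\zeta^2/4t}}{\sqrt{4\pi t}}\Bigl(p_t-\frac1W\Bigr)dt=G(\zeta)+O(1),
\qquad G(\zeta)=\int_0^1\frac{e^{-\zeta^2/4t}}{\sqrt{4\pi t}}\,p_t\,dt .
\]
The error is uniform, because (A2) gives $|p_t-1/W|\le Ce^{-\kappa_1^2t}$ for $t\ge1$.
Take a disc around $\lambda_0$ on which $\re\lambda^2\ge\lambda_0^2/4$.
There, by (H) and the substitution $t'=4t$,
\[
|G(\lambda x)|\le G(\lambda_0x/2)\le C\bigl(G(\lambda_0x)+1\bigr).
\]
So $|V_2(\lambda x)|\le C(|V_2(\lambda_0x)|+1)$ on the disc. By Cauchy's estimate,
\[
|bV_2(\lambda x)-b_0V_2(\lambda_0x)|\le\tfrac12b_0\bigl(|V_2(\lambda_0x)|+1\bigr)
\]
on a neighborhood of $(b_0,\lambda_0)$ which does not depend on $x,y,y'$. Now apply (A1).
\end{proof}

If $\lambda=\lambda_0$ is kept fixed, the same conclusion follows from (A1) alone.

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
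Let $(b,\lambda)$ range over a small complex neighborhood of $(b_0,\lambda_0)$, with $\lambda=\lambda_0$
if (H) is not assumed. Extend $\ip\cdot\cdot$ bilinearly. The operator $R$ and the vectors $u,w,A,B$ are
holomorphic, and \eqref{AB} holds uniformly. Define $E_0$ and $E_1$ by the same bilinear expressions as
before. By Lemma~\ref{lem:complex} their real parts satisfy \eqref{Ebounds} uniformly.

Define the second line of \eqref{L} by \eqref{factor}, with $\delta=\lambda_0/3$. The three factors are
holomorphic, the middle one in Hilbert--Schmidt norm. The bound of Lemma~\ref{lem:HS} holds uniformly.
By dominated convergence, $\LL$ is a holomorphic family of Hilbert--Schmidt operators.
Its isolated, algebraically simple eigenvalue $\tau$ and the projection $\Pi$ are then holomorphic
near $(b_0,\lambda_0)$ \cite[Chapter VII]{Kato}.

With free boundary conditions, the partition function in the original units is
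$\lambda^N(f_-,\LL^{N-1}f_+)$, where $f_\pm$ do not depend on $N$. By \eqref{gap} the free energy per
particle is $-\beta^{-1}\log(\lambda\tau)$. If $F$ depends on the cells $1,\dots,N$, then
\[
\mu_0(F)=\tau^{-N}\Tr(\Pi\LL_F),\qquad
\LL_F(\xi_1,\xi_{N+1})=\int F\prod_{i=1}^N\LL(\xi_i,\xi_{i+1})\,d\xi_2\cdots d\xi_N .
\]
The operator $\LL_F$ is holomorphic for the same reason as $\LL$, since the bound of Lemma~\ref{lem:HS}
absorbs polynomial factors.
\end{proof}

\section{The one-particle density}\label{sec:density}

The real part of the first Fourier coefficient of $\int_\D\rho_1\,dy$ is
\[
\hat\rho(b,\lambda)=\mu_0\Bigl(\sum_{(s,y)\in\sigma_0}\cos2\pi s\Bigr).
\]
A shift by $u$ cells multiplies that coefficient by $e^{\pm2\pi iu}$. So $\rho_1$ has least period
$\lambda$ whenever $\hat\rho\ne0$.

\begin{lemma}[Strong coupling]\label{lem:thin}
There is $C$, depending only on $\D$, such that for $\lambda\ge C$ and $a\ge4$,
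\[
|\hat\rho+1|\le C\Bigl(\frac1\lambda+\frac{\log a}a\Bigr).
\]
\end{lemma}

\begin{proof}
In this proof the constants depend only on $\D$.
Let $K_*(x)\in[-\frac12,\frac12)$ be congruent to $x$ modulo $1$. Then $K-K_*$ is integer valued, so
\[
K^2-K_*^2\ge|K-K_*|\,(1-2|K_*|)\ge\pi^{-1}|K-K_*|\,|\sin2\pi x| .
\]
Also $\int_0^1K_*^2\,dx=\frac1{12}$ and $2\pi\int_0^1K_*\sin(2\pi x)\,dx=1$, while direct integration gives
\[
2\pi\int_0^1K\sin(2\pi x)\,dx=|\sigma_0|-1-\sum_{(s,y)\in\sigma_0}\cos2\pi s .
\]
By stationarity $\mu_0(|\sigma_0|)=1$. We conclude that $h\ge\frac1{12}$ and
\be\label{rhoh}
|\hat\rho+1|\le2\pi^2\bigl(\mu_0(h)-\tfrac1{12}\bigr).
\ee

Consider $N$ cells with free boundary conditions, and put $Q=\sum_i(h(K_i,\sigma_i)-\frac1{12})\ge0$.
Here $\sum h=\sum\tilde h$, so Lemma~\ref{lem:cubic} gives $\sum_i|\sigma_i|^2\le C(Q+N)$.
The constants in \eqref{Jbounds} are uniform in $\lambda\ge1$, and $b=aW/\lambda$. For large $\lambda$, therefore,
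\[
H-\frac{aN}{24}\ge\frac a2Q-Cb(Q+N)\ge\frac a4Q-CbN .
\]
On the other hand, if each cell holds one particle, at $s_i$, then $Q=\sum_i(s_i-\frac12)^2$.
Restricting to $|s_i-\frac12|\le a^{-1/2}$ and applying Jensen's inequality in the $y$-coordinates gives
\[
\int e^{-H+aN/24}\ge\bigl(2Wa^{-1/2}e^{-1/2}\bigr)^N .
\]
The Gibbs expectations thus satisfy $\frac a4\E Q\le\log\E e^{aQ/4}\le CN(b+\log a)$.
By \eqref{conv}, applied to truncations of $h$, we have $\mu_0(h)-\frac1{12}\le\liminf_N\E Q/N$.
Inserting this in \eqref{rhoh} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
For fixed $\beta$, the function $\hat\rho$ is analytic in $\rho\in(0,\infty)$ by Theorem~\ref{thm:analytic}.
It tends to $-1$ as $\rho\to0$ by Lemma~\ref{lem:thin}. So it has finitely many zeros in $(0,\rho_{\max}]$.
By scaling \eqref{V2} and \eqref{energy}, the system with cross-section $t\D$ is equivalent to the system with
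cross-section $\D$ and parameters $(bt^{2-d},\lambda t^{-d})$. Along this analytic curve both $\lambda$ and $a$
tend to infinity as $t\to0$, so the same argument applies. This proves part 1.

For part 2, let $G_n\supset\Z$ be the closed group of shifts which preserve $\rho_n$.
Test $\rho_{n+1}$ against $f\otimes1_{(r,r+1]\times\D}$, where $f$ is a bounded, compactly supported function
of $n$ points. Every interval of unit length holds one particle on average. By \eqref{cov} the result
therefore tends to $\int f\rho_n$ as $r\to\infty$. Hence $G_{n+1}\subset G_n$.

By Theorem~\ref{thm:transfer}(2), particle numbers in bounded sets have all exponential moments.
So the $\rho_n$ determine the point process, and $\bigcap_nG_n=\Z$ by Theorem~\ref{thm:main}(4).
Each $G_n/\Z$ is either the whole circle or a finite group. A decreasing sequence of such groups with trivial
intersection is eventually trivial.
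\end{proof}

\section{Clustering of Laughlin's state}\label{sec:laughlin}

We use \cite[Theorem 2.1]{J}. It states that the correlation functions of $\Psi_N$ approach a periodic limit,
uniformly as the distance of their arguments from the ends of $[0,Np\gamma]$ tends to infinity within that
interval. The limit is the same for integration over the whole cylinder and over a segment whose ends are
at bounded distance from $0$ and $Np\gamma$.

\begin{proof}[Proof of Corollary~\ref{cor:laughlin}]
We use the original units. On the cylinder,
$V_2(x;y,y')=-(2\pi)^{-1}\log|1-e^{-\gamma(x+i(y-y'))}|$. Put $b=4\pi p$ and $\lambda=p\gamma$.
Completing squares shows that $|\Psi_N|^2$, restricted to $-\frac\lambda2<x_j\le(N-\frac12)\lambda$,
is proportional to the Gibbs weight with free boundary conditions. By the quoted theorem and
Theorem~\ref{thm:main}, the limiting diagonal correlation functions of $\Psi_N$ are the functions $\rho_r$
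of $\mu_{1/2}$.

Next we express orbital expectations through the $\rho_r$. With $g(x)=\pi^{-1/2}e^{-x^2}$,
\[
\overline{\chi_k}\chi_l=\frac\gamma{2\pi}\,e^{i(l-k)\gamma y}e^{-\gamma^2(k-l)^2/4}\,g\bigl(x-\gamma\tfrac{k+l}2\bigr).
\]
The Gram sequence of the translates $g(\cdot-j\gamma)$ is $(2\pi)^{-1/2}e^{-\gamma^2j^2/2}$.
Its Fourier series is entire, and is positive on the real axis by Poisson summation.
So its convolution inverse $(\alpha_j)$ decays exponentially. The function
$g^\sharp=\sum_j\alpha_jg(\cdot-j\gamma)$ decays exponentially and satisfies
$\int g^\sharp(x)g(x-j\gamma)\,dx=\delta_{j0}$. Hence
\[
f_{kl}(z)=e^{i(k-l)\gamma y}e^{\gamma^2(k-l)^2/4}\,g^\sharp\bigl(x-\gamma\tfrac{k+l}2\bigr)
\]
satisfies $\int f_{kl}\,\overline{\chi_{k'}}\chi_{l'}\,dz=\delta_{kk'}\delta_{ll'}$. It follows that
\be\label{dual}
\langle c^*_{k_1}\cdots c^*_{k_r}c_{l_r}\cdots c_{l_1}\rangle
=\int\prod_{j=1}^rf_{k_jl_j}(z_j)\,\rho_r(z_1,\dots,z_r)\,dz_1\cdots dz_r .
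\ee
Indeed, the corresponding identity for $\Psi_N$ is exact. In the limit, points at distance more than
$N\lambda/4$ from the center contribute $O(N^re^{-cN})$, and elsewhere the convergence is uniform.

By linearity we may take $A$ and $B$ to be normally ordered monomials. Suppose first that both conserve
particle number. For large $|n|$ their orbitals are disjoint, and $AB_n$ is again of the form \eqref{dual}.
The right side of \eqref{dual} is the $\mu_{1/2}$-expectation of a sum over tuples of distinct particles.
Cut off each $f_{kl}$ at distance $|n|\lambda/3$ from its center. The cell occupation numbers have all moments,
so this changes $\langle A\rangle$, $\langle B\rangle$ and $\langle AB_n\rangle$ by at most $C_{A,B}e^{-c|n|}$.
After the cutoff, the sum for $AB_n$ is the product of the sums for $A$ and for $B_n$.
These have bounded fourth moments, so \eqref{cov} gives the claim. The rate does not depend on $A$ or $B$.

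Suppose now that one of the monomials changes the particle number. Then $\langle A\rangle\langle B\rangle=0$.
The product $AB_n$ either changes the particle number, or changes $\sum_kk\,c_k^*c_k$ by a non-constant affine
function of $n$. As $\Psi_N$ is an eigenvector of both operators, $\langle AB_n\rangle=0$ for large $|n|$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:main} and~\ref{thm:gibbs} settle items 2--4 of the closing discussion in \cite{AJJ}.
We end with the points which remain open.

\begin{enumerate}
\item Theorem~\ref{thm:density} falls short of showing that $\rho_1$ has least period $\lambda$ at
\emph{every} width. That statement may be false. For Laughlin's state with $p=3$, the occupation numbers
$\langle c_k^*c_k\rangle$ take only two values, so a single equation in $\gamma$ would reduce the period to
$\lambda/3$. If the renewal expansion of \cite{JLS} is truncated at blocks of two, three and four particles,
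the difference of the two values changes sign near $\gamma^2=0.38$, $0.33$ and $0.31$ respectively.
We have no adequate bound on the remainder, so this is heuristic evidence and not a proof.

\item The weaker assertion, that $\rho_1$ is never translation invariant, is known for Laughlin's state
\cite{JLS}. We expect it to hold in general, but have proved it only outside the exceptional set of
Theorem~\ref{thm:density}.

\item The spectral gap is obtained by compactness, and we have no bound on the correlation length as
$W\to\infty$. Our results exclude phase transitions at finite width. They do not bear on Wigner
crystallization in the full space.

\item Lemma~\ref{lem:cubic} uses that all charges have the same sign. The question raised in \cite{AJJ}
about two-component systems is not covered.
\end{enumerate}

\end{document}
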